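\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rl}{R^{\ast}_{\mathrm{lin}}}

\begin{document}
\title{Fundamental Limits of Caching:\\ Matching Lower Bounds for Coded Prefetching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server holds $N$ files and broadcasts to $K\geq N$ users, each of whom can cache $M$ files. We prove that the optimal worst-case rate is $\frac{N}{1+M}$, to within one third of a file, whenever $M\leq 1-2/\lfloor K/N\rfloor$. No restriction is placed on the code. For $K\geq 3N$ this covers the whole small-cache range $M\leq\frac NK$. If the caches are linear functions of the library, the optimal rate is within $2\sqrt{NM}+1$ of $\frac{N}{1+M}$ for every $K\geq N$ and every $M$. This rate was known to be achievable, and the lower bounds are new. We also prove that for $N\geq K(K+1)/2$ the Maddah-Ali--Niesen scheme is exactly optimal under arbitrary prefetching, provided that the broadcast depends only on the requested files.
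\end{abstract}

\section{Introduction}

In the caching problem of Maddah-Ali and Niesen \cite{MN}, users fill their memories before their requests are known, and one broadcast must then serve them all. The central question is how the length of this broadcast trades off against the memory. The answer is known when users store plain pieces of the files \cite{WTP,YMA1}. When they may store arbitrary functions of the library, the best published general characterization is within a factor of $2.00884$ \cite{YMA2}.

Coded prefetching is known to help when users outnumber files and caches are small. Chen, Fan and Letaief \cite{CFL} found an optimal scheme at $M=\frac1K$. Tian and Chen \cite{TC} and G\'omez-Vilardeb\'o \cite{GV} extended it to larger memories, the latter to the range $\frac1K\leq M\leq\frac NK$. Matching lower bounds, however, are known only at the very beginning of that range \cite{GV,KRJ}. For a fixed $M>0$ and $K\geq N$, the published upper and lower bounds differ by a constant fraction of the library.

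This paper closes that gap in two settings, and in both the answer is $\frac{N}{1+M}$. The first allows arbitrary codes and covers caches of up to one file as $K/N$ grows. There the remaining uncertainty is at most a third of a file, however large the library is. The second assumes linear prefetching, as used by all the schemes above, and covers every $K\geq N$ and every fixed $M$. It shows that users beyond the first $N$ cost nothing to first order, and that the scheme of \cite{GV} is first-order optimal precisely when $K/N\to1$. The method behind the first result also gives an exact optimality theorem for large libraries.

Section \ref{sec:model} gives the model and the earlier results that we need, and Section \ref{sec:main} states our results. Section \ref{sec:arb} proves the bound for arbitrary prefetching, on an example and then in general. Section \ref{sec:lin} treats linear prefetching, and Section \ref{sec:concl} concludes. The remaining proofs are in the appendices.

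\section{System Model and Previous Results}\label{sec:model}

Write $[n]=\{1,\dots,n\}$ and $A_S=(A_i)_{i\in S}$. The library $W=(W_1,\dots,W_N)$ consists of independent files, each uniform over the strings of $F$ symbols. All sizes and entropies are measured in files, so $H(W_f)=1$. In the \emph{placement phase}, user $k\in[K]$ stores a function $Z_k$ of $W$ of size at most $M\leq N$. In the \emph{delivery phase}, a demand $\dd\in[N]^K$ is announced and the server broadcasts a function $X_{\dd}$ of $W$ of size at most $R$. User $k$ must recover $W_{\dd(k)}$ from $(Z_k,X_{\dd})$.

The pair $(R,M)$ is achievable if the error probability can be made to vanish for all demands as $F\to\infty$. The infimum of the achievable rates is $R^{\ast}(M)$. The prefetching is \emph{linear} if the symbols belong to a finite field and each $Z_k$ is a linear function of $W$. Delivery and decoding may still be nonlinear. We write $\Rl(M)$ for the infimum over such schemes and over all finite fields.

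\subsection{Previous Results}

The scheme of \cite{MN} achieves
\begin{equation}
(R,M)=\left(\frac{K-t}{t+1},\frac{Nt}{K}\right),\qquad t=0,\dots,K,\label{eq:MN}
\end{equation}
and we denote the lower convex envelope of these pairs by $R_{\mathrm{MN}}(M)$. It is optimal under uncoded prefetching when $N\geq K$ \cite{WTP,YMA1}. For $K>N$, the optimal uncoded rate at $M=Nt/K$ is $\big[\binom K{t+1}-\binom{K-N}{t+1}\big]/\binom Kt$ \cite{YMA1}. For $K\geq N$, the coded prefetching scheme of \cite{GV} achieves
\begin{equation}
(R_{\mathrm{GV}},M)=\left(N-\frac{N(N+1)}{K(g+1)},\frac{N}{Kg}\right),\qquad g=1,\dots,N.\label{eq:GV}
\end{equation}

In work on demand privacy, Lu, Liu and Kang \cite[Theorem 1]{LLK} (see also \cite{LLKL}) exchanged the roles of placement and delivery in the scheme of \cite{YMA1}. With $v=NK-K+1$ and $r\in\{0,\dots,v\}$, their binary linear scheme has rate $Nr/v$ and memory at most $(v-r)/(r+1)$. Memory sharing with $r$ binomial, of parameters $v$ and $1/(1+M)$, gives
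\begin{equation}
R^{\ast}(M)\leq\Rl(M)\leq\frac{N}{1+M}\qquad\text{for all }N,K,M.\label{eq:ach}
\end{equation}
Appendix \ref{app:ach} gives a short direct proof based on their idea. The lower bounds in \cite{LLK,LLKL} concern the private model.

In the present model, with $K\geq N$ and small caches, $R^{\ast}$ is known for $M\leq\frac1K$ \cite{CFL}, and for $M\leq\frac{N}{K(N-1)}$ if $K\leq2N-1$ \cite{GV,KRJ}. Further results cover some small systems \cite{Tian}, linear codes with $N=K=3$ \cite{CX}, and row-wise placements \cite{Tun}. For fixed $M$ and large $N\leq K$, the strongest published lower bound that we know of is \cite[Theorem 2]{YMA2}. It is the lower convex envelope of $(R,M)=(N,0)$ and the pairs
\begin{equation}
(R,M)=\left(\frac{a-1}{2}+\frac{\ell(\ell-1)}{2a},\frac{N-\ell+1}{a}\right),\qquad1\leq\ell\leq a\leq N.\label{eq:YMA}
\end{equation}
Minimizing over $a$ shows that this envelope equals $N(\sqrt{1+M^2}-M)+o(N)$.

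\section{Main Results}\label{sec:main}

The first theorem makes no assumption on the code.

\begin{theorem}\label{th:arb}
Let $N\geq2$ and $K\geq2N$, and put $\kappa=\lfloor K/N\rfloor$ and $s=\left\lceil\frac{N-1}{\kappa-1}\right\rceil$. If $M\leq1-\frac2\kappa$, or if $M\leq1$ and $K\geq N^2$, then
\begin{equation}
\frac{N}{1+M}-\frac{N}{2N-1}\cdot\frac{M}{1+M}\;\leq\;R^{\ast}(M)\;\leq\;\frac{N}{1+M},\label{eq:main}
\end{equation}
and the two bounds differ by at most $\frac13$. Moreover, for every $M\leq1$,
\begin{equation}
R^{\ast}(M)\geq\frac{N}{1+M}-\frac13-\frac{s(s-1)}{2N-1}.\label{eq:main2}
\end{equation}
\end{theorem}

When $M$ is small, the saving $N-R^{\ast}(M)$ is more informative than the rate. Theorem \ref{th:arb} determines it sharply as well.

\begin{corollary}\label{co:small}
If $N\geq2$, $K\geq3N$ and $M\leq\frac NK$, then
\[
\frac{NM}{1+M}\leq N-R^{\ast}(M)\leq\left(1+\frac1{2N-1}\right)\frac{NM}{1+M},
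\]
and the two bounds differ by at most $\frac16$. If $N\to\infty$ and $K/N\to\infty$, then $R^{\ast}(M)/N\to\frac1{1+M}$ uniformly on $0\leq M\leq1$.
\end{corollary}

\begin{remark}
The scheme of \cite{LLK} is demand private, and privacy cannot lower the optimal rate. Hence Theorem \ref{th:arb} also holds for demand-private caching. In the range of \eqref{eq:main}, privacy costs at most a third of a file.
\end{remark}

For linear prefetching, the same answer holds for all $K\geq N$ and beyond $M=1$.

\begin{theorem}\label{th:lin}
For all $K\geq N$ and $0\leq M\leq N$,
\[
\frac{N}{1+M}-2\sqrt{NM}-1\;\leq\;\Rl(M)\;\leq\;\frac{N}{1+M}.
\]
\end{theorem}

The ratio of these bounds tends to one whenever $M=o(N^{1/3})$. This decides when the pairs \eqref{eq:GV} are optimal to first order.

\begin{corollary}\label{co:GV}
Fix $g$, and let $N\to\infty$ with $K\geq N$ and $K/N\to c<\infty$. At $M=\frac{N}{Kg}$,
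\[
\frac{\Rl(M)}{N}\to1-\frac{1}{cg+1},\qquad\frac{R_{\mathrm{GV}}}{N}\to1-\frac1{cg+c}.
\]
Thus the scheme of \cite{GV} is asymptotically optimal under linear prefetching if and only if $c=1$.
\end{corollary}

The inequality behind Theorem \ref{th:arb} can also be used with caches and broadcasts interchanged. It then extends the optimality of \eqref{eq:MN} from uncoded prefetching to two classes of nonlinear codes.

\begin{theorem}\label{th:MN}
The optimal rate is exactly $R_{\mathrm{MN}}(M)$, for every $M$, in each of the following cases.
\begin{enumerate}
\item[(a)] $N\geq K$, each cache is a collection of functions of single files, and the delivery is arbitrary.
\item[(b)] $N\geq K(K+1)/2$, the prefetching is arbitrary, and each $X_{\dd}$ is a function of the files requested in $\dd$.
\end{enumerate}
\end{theorem}

The corollaries and Theorem \ref{th:MN} are proved in the appendices. Table \ref{tab:cmp} compares the optimal rate with the earlier bounds. With many users and one file of cache, the optimal broadcast is half the library, whereas uncoded prefetching needs a fraction $1-1/e$.

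\begin{table}[h]
\centering
\caption{Rate divided by $N$, in the limit $N\to\infty$, $K/N\to\infty$.}\label{tab:cmp}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Limit & $M=1/4$ & $M=1/2$ & $M=1$\\\hline\hline
Best uncoded prefetching \cite{YMA1} & $(1-e^{-M})/M$ & 0.885 & 0.787 & 0.632\\\hline
Optimum (Corollary \ref{co:small}) & $1/(1+M)$ & 0.800 & 0.667 & 0.500\\\hline
Previous lower bound \eqref{eq:YMA} & $\sqrt{1+M^2}-M$ & 0.781 & 0.618 & 0.414\\\hline
\end{tabular}
\end{table}

\section{Lower Bound for Arbitrary Prefetching}\label{sec:arb}

We begin with two standard reductions. Take a sequence of schemes achieving $(R,M)$, and pass to a subsequence along which all joint entropies of the finitely many variables $W_f,Z_k,X_{\dd}$ converge. In this section $H$ denotes the limit. It obeys Shannon's inequalities. By the model and Fano's inequality, it also satisfies
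\begin{equation}
\begin{gathered}
H(W_S)=|S|,\qquad H(Z_k|W)=H(X_{\dd}|W)=0,\\
H(Z_k)\leq M,\qquad H(X_{\dd})\leq R,\qquad H(W_{\dd(k)}|Z_k,X_{\dd})=0.
\end{gathered}\label{eq:ax}
\end{equation}
These constraints are linear in $H$. They are preserved by the relabeling $Z_k\mapsto Z_{\sigma(k)}$, $W_f\mapsto W_{\tau(f)}$, $X_{\dd}\mapsto X_{\tau\circ\dd\circ\sigma^{-1}}$, for any permutations $\sigma$ of the users and $\tau$ of the files. After averaging, we may therefore assume that $H$ is invariant under all such relabelings \cite{Tian}.

Suppose that $K=\kappa N$, and call a demand \emph{balanced} if every file is requested by exactly $\kappa$ users. By symmetry, the number
\[
u=H(W_f|X_{\dd})
\]
is the same for every file $f$ and every balanced $\dd$. For such a demand, decodability gives
\[
H(Z_k|X_{\dd},W_{\dd(k)})=H(Z_k|X_{\dd})-u\leq M-u.
\]
Hence, if $\dd$ is balanced and every user in a set $J$ requests a file in a set $S$, then
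\begin{equation}
H(W|X_{\dd},Z_J,W_S)=H(W|X_{\dd})-H(W_S,Z_J|X_{\dd})\geq N-R-|S|\,u-|J|\,(M-u).\label{eq:plane}
\end{equation}
We have no control over $u$, but files and users contribute it with opposite signs. We will add instances of \eqref{eq:plane} in which $u$ cancels and whose left-hand sides have a small sum.

\subsection{Example}

Let $N=3$ and $K=9$. Take the five balanced demands of Table \ref{tab:ex}, with broadcasts $X_1,\dots,X_5$, and put
\[
T_1=H(W|X_1,W_2,W_3),\qquad T_c=H(W|X_c,Z_{[c-2]},W_3),\quad c=2,\dots,5.
\]

\begin{table}[h]
\centering
\caption{Files requested by users $1$ to $5$. The entries $\ast$ and users $6$ to $9$ make each demand balanced.}\label{tab:ex}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
User & 1 & 2 & 3 & 4 & 5\\\hline\hline
$X_1$ & 1 & $\ast$ & $\ast$ & $\ast$ & $\ast$\\\hline
$X_2$ & 2 & 1 & $\ast$ & $\ast$ & $\ast$\\\hline
$X_3$ & 3 & 2 & 1 & $\ast$ & $\ast$\\\hline
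$X_4$ & 3 & 3 & 2 & 1 & $\ast$\\\hline
$X_5$ & 3 & 3 & 3 & 2 & 1\\\hline
\end{tabular}
\end{table}

By \eqref{eq:plane}, the differences $T_c-(3-R)$ are at least $-2u$, $-u$, $-M$, $u-2M$ and $2u-3M$, respectively. Thus $\sum_cT_c\geq5(3-R)-6M$.

Under $X_c$, user $c-1$ decodes $W_2$ and user $c$ decodes $W_1$. Therefore $T_1\leq H(Z_1|W_2,W_3)$ and
\[
T_c\leq H(Z_{c-1}|Z_{[c-2]},W_3)+H(Z_c|Z_{[c-1]},W_2,W_3),\qquad c=2,\dots,5.
\]
The broadcasts no longer appear, and the chain rule gives
\[
\sum_cT_c\leq H(Z_{[4]}|W_3)+H(Z_{[5]}|W_2,W_3)\leq2+1.
\]
We obtain $5R+6M\geq12$. At $M=1$ this reads $R\geq\frac65$, while \eqref{eq:YMA} gives $R\geq1$.

\subsection{General Bound}

The following lemma generalizes the second half of the example. Chain-rule arguments over shifted demands appear in the large-cache converse \cite[Theorem 4]{YMA2} and, for one unknown file, in \cite{KRJ}. We state the argument so that either family of variables can be the caches.

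\begin{lemma}\label{le:stair}
Let $0\leq p\leq\min(L,N)$. Let $E$ be a possibly empty set of files, and put $E_q=(E,W_{q+1},\dots,W_p)$. Suppose that $A_1,\dots,A_L$ and $B_1,\dots,B_L$ satisfy
\[
H(W_q|A_{c-q+1},B_c)=0\qquad\text{for }c\in[L]\text{ and }1\leq q\leq q_c:=\min(c,p).
\]
Then
\[
\sum_{c=1}^{L}H\big(W_{[p]}\,\big|\,B_c,A_{[c-q_c]},E_{q_c}\big)\leq\sum_{q=1}^{p}H\big(A_{[L-q+1]}\,\big|\,E_q\big).
\]
\end{lemma}

\begin{proof}
Put $\phi_c(q)=H(W_{[p]}|B_c,A_{[c-q]},E_q)$, so that $\phi_c(0)=0$. For $1\leq q\leq q_c$,
\[
\phi_c(q)\leq H(A_{c-q+1}|A_{[c-q]},E_q)+H(W_{[p]}|B_c,A_{[c-q+1]},E_q).
\]
The last term equals $\phi_c(q-1)$, because $(A_{c-q+1},B_c)$ determines $W_q$. Hence
\[
\sum_{c=1}^L\phi_c(q_c)\leq\sum_{q=1}^p\sum_{c=q}^LH(A_{c-q+1}|A_{[c-q]},E_q).
\]
By the chain rule, the inner sum is $H(A_{[L-q+1]}|E_q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:arb}]
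The upper bound is \eqref{eq:ach}. Removing users does not increase $R^{\ast}$, so we assume that $K=\kappa N$. Put $L=2N-1$, and fix an integer $p$ with $0\leq p\leq N-s$. By the definition of $s$ we have $N-1\leq(\kappa-1)(N-p)$, that is,
\begin{equation}
L-p\leq\kappa(N-p).\label{eq:room}
\end{equation}

For $c\in[L]$, let $q_c=\min(c,p)$ and $j_c=c-q_c$. Choose a balanced demand $\dd_c$ in which
\begin{itemize}
\item users $1,\dots,j_c$ request files in $\{p+1,\dots,N\}$, and
\item user $c-q+1$ requests file $q$, for $q=1,\dots,q_c$.
\end{itemize}
Such a demand exists. Indeed, $j_c\leq L-p$, so by \eqref{eq:room} these $c$ requests can be assigned with at most $\kappa$ per file. The other users then bring every count up to $\kappa$.

Apply Lemma \ref{le:stair} with $A_j=Z_j$, $B_c=X_{\dd_c}$ and $E=(W_{p+1},\dots,W_N)$. The $q$th term on the right is at most $H(W|E_q)=q$. By \eqref{eq:plane}, the $c$th term on the left is at least
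\[
N-R-(N-q_c)u-j_c(M-u)=N-R-(N-c)u-j_cM.
\]
Now $\sum_{c=1}^{2N-1}(N-c)=0$ and $\sum_cj_c=(L-p)(L-p+1)/2$. Therefore
\begin{equation}
(2N-1)(N-R)\leq\frac{p(p+1)}2+\frac{(2N-1-p)(2N-p)}2\,M,\qquad p=0,\dots,N-s.\label{eq:lines}
\end{equation}
The case $p=0$ is a cut-set bound, and the case $p=1$ is \cite[Theorem 1]{KRJ} for $2N-1$ users.

It remains to choose $p$. Let $M\leq1$ and $x=\frac{2NM}{1+M}$, so that $x\leq N$ and $M(2N-x)=x$. The right-hand side of \eqref{eq:lines} is a quadratic in $p$ with leading coefficient $\frac{1+M}2$. It takes the value $Nx$ both at $p=x$ and at $p=x-1$. It therefore equals $Nx+\frac{1+M}2(x-p)(x-p-1)$. Since $\frac N{1+M}=N-\frac x2$, inequality \eqref{eq:lines} becomes
\begin{equation}
\frac N{1+M}-R\leq\frac{1}{2N-1}\left[\frac{NM}{1+M}+\frac{1+M}2(x-p)(x-p-1)\right].\label{eq:gap}
\end{equation}

Take $p=\min(\lfloor x\rfloor,N-s)$. If $x\leq N-s+1$, then $0\leq x-p\leq1$, so the last product is not positive and \eqref{eq:main} follows. This case occurs when $M\leq1-\frac2\kappa$, because then $x\leq N-\frac N{\kappa-1}\leq N-s+1$. It also occurs when $K\geq N^2$, because then $s=1$.

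In every case $0\leq x-p\leq s$, so the second term in the bracket of \eqref{eq:gap} is at most $s(s-1)$. Finally, $\frac N{2N-1}\cdot\frac M{1+M}\leq\frac23\cdot\frac12$. This gives both the gap of $\frac13$ and \eqref{eq:main2}.
\end{proof}

\section{Lower Bound for Linear Prefetching}\label{sec:lin}

It suffices to treat $K=N$, and we use only the demands that are permutations $\pi$ of $[N]$. To see the idea, suppose that every symbol of the library appeared in exactly $M+1$ of the $N$ pairs $(Z_k,W_{\pi(k)})$. Shearer's inequality and decodability would give
\[
(M+1)(N-R)\leq(M+1)H(W|X_\pi)\leq\sum_kH(Z_k,W_{\pi(k)}|X_\pi)\leq NM,
\]
which is $R\geq\frac N{1+M}$. In general, we cut the library into layers, each of which is covered evenly by the caches and files taken as $2N$ separate objects. The main step is to show that pairing caches with files at random nearly preserves this even covering.

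In this section we fix one scheme, and $H$ is its actual entropy. By Fano's inequality, $H(W_{\pi(k)}|Z_k,X_\pi)\leq\epsilon$, where $\epsilon\to0$ along a sequence achieving $(R,M)$. A linear map over a finite field is linear over its prime subfield, so we take the field to be prime.

Let $V$ be the space of linear forms on the library. We identify a subspace $A\subseteq V$ with the random values of its forms. Then $H(A)=\dim A/F$, the pair $(A,B)$ is the subspace $A+B$, and
\[
H(A|U)=H(A)-H(A\cap U).
\]
Caches and files are subspaces, and $V=W_1\oplus\dots\oplus W_N$.

\subsection{Two Lemmas on Subspaces}

Fix a subspace $C\subseteq V$ and a number $\lambda\geq1$. For a finite list $\cF$ of subspaces of $C$ and a subspace $P\subseteq C$, define
\begin{equation}
\Gamma_{\cF}(P)=\min_{P\subseteq U\subseteq C}\Big[\lambda H(U)+\sum_{A\in\cF}H(A|U)\Big],\label{eq:Gamma}
\end{equation}
where $U$ ranges over subspaces. Call $\Delta(\cF)=\lambda H(C)-\Gamma_{\cF}(0)$ the \emph{defect} of $\cF$. It is nonnegative, as the choice $U=C$ shows.

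The first lemma replaces Shearer's inequality. It is the Brascamp--Lieb inequality for finite abelian groups \cite{Christ}, written in terms of entropy. We include a proof by the doubling argument of \cite{GN}.

\begin{lemma}\label{le:BL}
For every finite random variable $Y$,
\[
\lambda H(C|Y)\leq\sum_{A\in\cF}H(A|Y)+\Delta(\cF).
\]
\end{lemma}

\begin{proof}
The values of the forms in $C$ constitute an element $\xi$ of the dual space of $C$. Let $\xi_A$ be its restriction to $A$. By conditioning on the value of $Y$, it suffices to show that
\[
\Phi(\xi):=\lambda H(\xi)-\sum_{A\in\cF}H(\xi_A)\leq\Delta(\cF)
\]
for every distribution of $\xi$. By compactness, we can choose a maximizer of $\Phi$ that has the largest entropy among all maximizers. Let $\xi'$ be an independent copy of it, and put $\zeta=\xi+\xi'$. Then
\[
H(\zeta)+H(\xi|\zeta)=2H(\xi),\qquad H(\zeta_A)+H(\xi_A|\zeta)\leq H(\zeta_A)+H(\xi_A|\zeta_A)=2H(\xi_A).
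\]
So $\Phi(\zeta)$, plus the average of $\Phi$ over the conditional laws of $\xi$ given $\zeta$, is at least $2\Phi(\xi)$. It follows that $\zeta$ is a maximizer too, and hence $H(\zeta)\leq H(\xi)=H(\zeta|\xi')$.

Thus $\zeta$ is independent of $\xi'$. This means that the law of $\xi$ is invariant under translation by differences of points of its support, so $\xi$ is uniform on a coset of a subgroup. Over a prime field this subgroup is a subspace, namely the annihilator of some $U\subseteq C$. Then $H(\xi)=H(C)-H(U)$ and $H(\xi_A)=H(A|U)$, which gives $\Phi(\xi)\leq\Delta(\cF)$.
\end{proof}

The second lemma is the pairing step. It decouples the members of each pair by revealing a few other subspaces, an idea borrowed from the pinning technique of \cite{Mon}.

\begin{lemma}\label{le:pair}
Suppose that the list $(A_1,\dots,A_N,B_1,\dots,B_N)$ has defect zero. Let $\pi$ be a uniformly random permutation of $[N]$, and let $\cF^\pi=(A_k+B_{\pi(k)})_{k\in[N]}$. Then, for every $b\in[N]$,
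\[
\E\,\Delta(\cF^\pi)\leq\lambda\Big[\frac1b\sum_kH(A_k)+\frac bN\sum_fH(B_f)\Big].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Properties of $\Gamma$.} Since $A\cap(U+U')\supseteq(A\cap U)+(A\cap U')$, we have
\[
H(A|U+U')+H(A|U\cap U')\leq H(A|U)+H(A|U').
\]
Apply this to the minimizers $U,U'$ in \eqref{eq:Gamma} for two subspaces $P,P'$. It shows that $\Gamma_{\cF}$ is submodular:
\[
\Gamma_{\cF}(P+P')+\Gamma_{\cF}(P\cap P')\leq\Gamma_{\cF}(P)+\Gamma_{\cF}(P').
\]
Also, $\Gamma_{\cF}$ is nondecreasing, and replacing a minimizer $U$ by $U+P'$ gives
\begin{equation}
0\leq\Gamma_{\cF}(P+P')-\Gamma_{\cF}(P)\leq\lambda H(P').\label{eq:lip}
\end{equation}

\emph{Step 2: Joining one pair.} For any list $\cF$ and subspaces $A,B,P$, put $\gamma(S)=\Gamma_{\cF}(P+S)$ and
\[
D_{\cF}(A;B|P)=\gamma(A)+\gamma(B)-\gamma(A+B)-\gamma(0).
\]
We claim that
\begin{equation}
\Gamma_{(\cF,A,B)}(P)\leq\Gamma_{(\cF,A+B)}(P)+D_{\cF}(A;B|P).\label{eq:one}
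\end{equation}
Let $U$ attain $\Gamma_{(\cF,A+B)}(P)$, and put
\[
T=U\cap(A+B),\qquad S=T\cap A,\qquad S'=(T+A)\cap B.
\]
Then $A+S'=A+T$. Counting dimensions along $T\subseteq A+T\subseteq A+B$ gives
\[
e:=H(A+B)-H(T)=H(A)-H(S)+H(B)-H(S').
\]
Since $U\supseteq P+T$, we have $\Gamma_{(\cF,A+B)}(P)\geq\gamma(T)+e$. Using the minimizer for $\gamma(S+S')$, we have $\Gamma_{(\cF,A,B)}(P)\leq\gamma(S+S')+e$. By Step 1, $\gamma$ is nondecreasing and submodular, so
\begin{align*}
\gamma(T)+\gamma(A)&\geq\gamma(A+S')+\gamma(S),\\
\gamma(A+S')+\gamma(B)&\geq\gamma(A+B)+\gamma(S'),\\
\gamma(S)+\gamma(S')&\geq\gamma(S+S')+\gamma(0).
\end{align*}
These add up to $\gamma(S+S')\leq\gamma(T)+D_{\cF}(A;B|P)$, which proves \eqref{eq:one}.

\emph{Step 3: Joining the pairs one at a time.} Put $n=N-b$ and $B'_k=B_{\pi(k)}$. For $0\leq t\leq b$, let $P_t=B'_{n+1}+\dots+B'_{n+t}$. For $0\leq i\leq n$, let $\cF_i$ consist of
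\[
A_k+B'_k\quad(k\leq i),\qquad A_k\quad(i<k\leq N),\qquad B'_k\quad(i<k\leq n).
\]
For $i\geq1$, let $\mathcal G_i$ be $\cF_i$ without its member $A_i+B'_i$. By \eqref{eq:one},
\[
\Gamma_{\cF_{i-1}}(P_t)-\Gamma_{\cF_i}(P_t)\leq D_{\mathcal G_i}(A_i;B'_i|P_t).
\]
For $t<b$, exchanging $\pi(i)$ and $\pi(n+t+1)$ preserves the law of $\pi$ and changes neither $\mathcal G_i$ nor $P_t$. Hence
\[
\E\,D_{\mathcal G_i}(A_i;B'_i|P_t)=\E\,D_{\mathcal G_i}(A_i;B'_{n+t+1}|P_t)=\E\,[\delta_{i,t}-\delta_{i,t+1}],
\]
where $\delta_{i,t}=\Gamma_{\mathcal G_i}(P_t+A_i)-\Gamma_{\mathcal G_i}(P_t)$. By \eqref{eq:lip}, the sum of these terms over $t=0,\dots,b-1$ is at most $\lambda H(A_i)$. Summing over $i$ as well, we find a fixed $t<b$ for which
\begin{equation}
\E\,\Gamma_{\cF_0}(P_t)-\E\,\Gamma_{\cF_n}(P_t)\leq\frac\lambda b\sum_kH(A_k).\label{eq:interp}
\end{equation}

\emph{Step 4: The two ends.} The list $\cF_0$ is the original list without $B'_{n+1},\dots,B'_N$. The first $t$ of these lie in every $U\supseteq P_t$. Since the original list has defect zero,
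\[
\Gamma_{\cF_0}(P_t)\geq\lambda H(C)-\sum_{k>n+t}H(B'_k).
\]
Each member of $\cF^\pi$ contains the corresponding member of $\cF_n$. Together with \eqref{eq:lip}, this gives
\[
\Gamma_{\cF^\pi}(0)\geq\Gamma_{\cF_n}(0)\geq\Gamma_{\cF_n}(P_t)-\lambda\sum_{k=n+1}^{n+t}H(B'_k).
\]
The lemma follows from these two bounds and \eqref{eq:interp}, because $\lambda\geq1$ and $\E H(B'_k)=\frac1N\sum_fH(B_f)$.
\end{proof}

\subsection{General Bound}

\begin{proof}[Proof of Theorem \ref{th:lin}]
The upper bound is \eqref{eq:ach}. We prove the lower bound in three steps.

\emph{Step 1: Layers.} For a subspace $U\subseteq V$, put
\[
\varphi(U)=\sum_kH(Z_k\cap U)+\sum_fH(W_f\cap U).
\]
We build a chain $0=U_0\subset U_1\subset\dots\subset U_r=V$ in the manner of Harder and Narasimhan \cite{HN}. Given $U_{l-1}\neq V$, choose $U_l\supsetneq U_{l-1}$ to maximize
\[
\lambda_l=\frac{\varphi(U_l)-\varphi(U_{l-1})}{H(U_l)-H(U_{l-1})}.
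\]
Then $\lambda_{l+1}\leq\lambda_l$, since otherwise $U_{l+1}$ would have been a better choice than $U_l$. The chain does not depend on the demand.

Write $U_l=U_{l-1}\oplus C_l$. For a subspace $A$, let $A^l$ be the projection of $A\cap U_l$ onto $C_l$ along $U_{l-1}$. For $U\subseteq C_l$, this projection maps $A\cap(U_{l-1}+U)$ onto $A^l\cap U$ with kernel $A\cap U_{l-1}$. Taking $U=C_l$ and summing over the layers gives
\begin{equation}
\sum_{l\geq i}H(A^l)=H(A|U_{i-1}).\label{eq:tail}
\end{equation}
For general $U\subseteq C_l$, the same observation gives
\[
\sum_kH(Z_k^l\cap U)+\sum_fH(W_f^l\cap U)=\varphi(U_{l-1}+U)-\varphi(U_{l-1})\leq\lambda_lH(U),
\]
with equality at $U=C_l$. Hence the list $(Z_1^l,\dots,Z_N^l,W_1^l,\dots,W_N^l)$ has defect zero with respect to $(C_l,\lambda_l)$.

Put $c_l=H(C_l)$, $z_l=\sum_kH(Z_k^l)$ and $w_l=\sum_fH(W_f^l)$. Then
\begin{equation}
z_l+w_l=\lambda_lc_l,\qquad\sum_lc_l=\sum_lw_l=N,\qquad\sum_lz_l\leq NM.\label{eq:count}
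\end{equation}
Moreover, by \eqref{eq:tail},
\begin{equation}
\sum_{l\geq i}w_l=\sum_fH(W_f|U_{i-1})\geq H(V|U_{i-1})=\sum_{l\geq i}c_l.\label{eq:wc}
\end{equation}
The case $i=r$ gives $\lambda_r\geq1$, so every $\lambda_l$ is at least $1$. Define $\theta_1=1/\lambda_1$ and $\theta_i=1/\lambda_i-1/\lambda_{i-1}$ for $i\geq2$. These weights are nonnegative, and $\sum_{i\leq l}\theta_i=1/\lambda_l\leq1$.

\emph{Step 2: Decodability.} Fix $\pi$ and $k$. Put $A=Z_k+W_{\pi(k)}$ and
\[
\eta_{k,l}=H\big(Z_k^l+W_{\pi(k)}^l\,\big|\,U_{l-1},X_\pi\big).
\]
Given $U_{l-1}$, the variable $A\cap U_l$ determines $Z_k^l+W^l_{\pi(k)}$. Therefore, for every $i$,
\begin{align*}
\sum_{l\geq i}\eta_{k,l}&\leq\sum_{l\geq i}H(A\cap U_l\,|\,A\cap U_{l-1},U_{i-1},X_\pi)=H(A|U_{i-1},X_\pi)\\
&\leq H(Z_k|U_{i-1})+\epsilon=\sum_{l\geq i}H(Z_k^l)+\epsilon.
\end{align*}
Multiplying by $\theta_i$ and summing over $i$ and $k$ gives
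\begin{equation}
\sum_l\frac1{\lambda_l}\sum_k\eta_{k,l}\leq\sum_l\frac{z_l}{\lambda_l}+N\epsilon.\label{eq:dec}
\end{equation}

\emph{Step 3: Summing over the layers.} Let $\pi$ be uniformly random and let $b\in[N]$. In layer $l$, apply Lemma \ref{le:BL} to the list $(Z_k^l+W^l_{\pi(k)})_k$ with $Y=(U_{l-1},X_\pi)$, for each value of $\pi$. Averaging and using Lemma \ref{le:pair}, we get
\[
\E\,H(C_l|U_{l-1},X_\pi)\leq\frac1{\lambda_l}\E\sum_k\eta_{k,l}+\frac{z_l}b+\frac{b\,w_l}N.
\]
The left-hand sides add up to $\E\,H(V|X_\pi)\geq N-R$. Hence, by \eqref{eq:count} and \eqref{eq:dec},
\[
N-R\leq\sum_l\frac{z_l}{\lambda_l}+\frac{NM}b+b+N\epsilon=N-\sum_l\frac{w_l}{\lambda_l}+\frac{NM}b+b+N\epsilon.
\]
Summing \eqref{eq:wc} with the weights $\theta_i$, and then using the Cauchy--Schwarz inequality and \eqref{eq:count}, gives
\[
\sum_l\frac{w_l}{\lambda_l}\geq\sum_l\frac{c_l}{\lambda_l}\geq\frac{(\sum_lc_l)^2}{\sum_l\lambda_lc_l}\geq\frac N{1+M}.
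\]
Letting $\epsilon\to0$, we obtain $R\geq\frac N{1+M}-\frac{NM}b-b$. The choice $b=\max(1,\lceil\sqrt{NM}\,\rceil)$ completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

With at least as many users as files and caches of a bounded number of files, the optimal rate under linear prefetching is $\frac N{1+M}$ to first order. For $M\leq1-2/\lfloor K/N\rfloor$, no code of any kind improves on this rate by more than a third of a file. We have not decided whether nonlinear prefetching can gain a constant fraction of the library when $M>1$, or when $K/N$ is bounded and $M$ lies outside the range of \eqref{eq:main}. For $N\geq K(K+1)/2$, Theorem \ref{th:MN} shows that any scheme improving on \cite{MN} must both mix files in the caches and make the broadcast depend on files that nobody requested.

\appendices

\section{Proof of the Upper Bound \eqref{eq:ach}}\label{app:ach}

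For $M=0$ the server sends the library. By monotonicity in $M$, it then suffices to treat rational $M>0$. Put $\rho=\frac1{1+M}$ and $\mathcal D=[N]^K$. Split each binary file $W_f$ into subfiles $W_{f,S}$, one for each $S\subseteq\mathcal D$, of size $\rho^{|S|}(1-\rho)^{|\mathcal D|-|S|}$. For each nonempty $S$, user $k$ stores
\[
\bigoplus_{\dd'\in S}W_{\dd'(k),\,S\setminus\{\dd'\}}.
\]
This takes memory $\sum_{S\neq\emptyset}\rho^{|S|-1}(1-\rho)^{|\mathcal D|-|S|+1}\leq\frac{1-\rho}\rho=M$.

On demand $\dd$, the server sends every $W_{f,S}$ with $\dd\in S$, at rate $N\rho$. In the sum stored for a set $S$ containing $\dd$, every term with $\dd'\neq\dd$ has been sent. User $k$ thus recovers $W_{\dd(k),S\setminus\{\dd\}}$ for all such $S$, and these are exactly the subfiles that it lacks.

\section{Proof of Corollaries \ref{co:small} and \ref{co:GV}}

If $K\geq3N$ and $M\leq\frac NK$, then $M\leq\frac13\leq1-\frac2\kappa$, so \eqref{eq:main} applies. Subtracting it from $N$ gives the bounds in Corollary \ref{co:small}. They differ by at most $\frac23\cdot\frac14$. If $N\to\infty$ and $\kappa\to\infty$, then $s/N\to0$, and the limit follows from \eqref{eq:ach} and \eqref{eq:main2}.

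In Corollary \ref{co:GV} we have $M\to\frac1{cg}$, so Theorem \ref{th:lin} gives $\Rl(M)/N\to\frac{cg}{cg+1}$. The second limit is read from \eqref{eq:GV}.

\section{Proof of Theorem \ref{th:MN}}

The scheme of \cite{MN} belongs to both classes, so only the lower bound needs a proof. In case (a) we have $H(Z_k|W_S)=\sum_{f\notin S}H(Z_k|W_{[N]\setminus\{f\}})$ for all $S$. In case (b) we have $H(X_{\dd}|W_{\dd(1)},\dots,W_{\dd(K)})=0$. Both families of constraints are linear and invariant under relabeling. We may therefore use the symmetric limit $H$ of Section \ref{sec:arb}.

For $j\in[K]$, let $\dd_j$ be the demand with values in $[K]$ given by $\dd_j(c)\equiv c-j+1\pmod K$. Apply Lemma \ref{le:stair} with $p=L=K$, $A_j=X_{\dd_j}$ and $B_c=Z_c$. Take $E=(W_{K+1},\dots,W_N)$ in case (a), and take $E$ empty in case (b). In both cases every $A_j$ is determined by $(E,W_{[K]})$. So the $q$th term on the right is at most $\min\{q,(K-q+1)R\}$. For any $t\in[K]$, use the first bound when $q\leq K-t$ and the second otherwise. This gives
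\begin{equation}
\frac{K(K+1)}2-\sum_{c=1}^KI(W_{[c]};Z_c|E_c)\leq\frac{(K-t)(K-t+1)}2+\frac{t(t+1)}2R.\label{eq:MNstair}
\end{equation}

Put $Q=K(K+1)/2$. We claim that the sum in \eqref{eq:MNstair} is at most $QM/N$. In case (a), symmetry shows that its $c$th term is $cH(Z_c)/N\leq cM/N$.

In case (b), put $a_l=I(W_l;Z_1|W_{[l-1]})=1-H(W_l|Z_1,W_{[l-1]})$. By symmetry $a_1\leq\dots\leq a_N$, and $\sum_la_l\leq M$. The $c$th term of the sum is $a_{K-c+1}+\dots+a_K$, so the sum equals $\sum_{l=1}^Kl\,a_l$. The sequence $1,2,2,3,3,3,\dots,K$ has $Q\leq N$ entries, and its $i$th entry is at most $i$. Hence
\[
\sum_{l=1}^Kl\,a_l\leq\sum_{i=1}^Qa_i\leq\frac QNM.
\]

Substituting the claim in \eqref{eq:MNstair} gives
\[
R\geq\frac{K(K+1)(1-M/N)-(K-t)(K-t+1)}{t(t+1)}.
\]
This is the line through the pairs \eqref{eq:MN} with parameters $t-1$ and $t$. As $t$ ranges over $[K]$, we obtain $R\geq R_{\mathrm{MN}}(M)$.

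\end{document}
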